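\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\Zsc}{Z_{\rm sc}}
\newcommand{\Zcl}{Z_{\rm cl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Counting poles and zeros of classical and semiclassical
periodic orbit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poles and zeros of the zeta functions of the symmetric three disk
billiard are counted. For all non-eclipsing separations outside a set of
zero capacity, we prove that the semiclassical (Gutzwiller--Voros) zeta
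function has at least $R^{3-o(1)}$ poles with wave number $|k|\le R$, along a
sequence of radii $R$. The same holds for its zeros, and both counts are
$O(R^4)$. There are only $O(R^2)$ quantum resonances, so along such a
sequence almost all zeros of the untruncated zeta function are spurious.
The zeros of the classical zeta function have counting exponent exactly 3.

For every non-eclipsing separation, and all wave numbers outside a set of
zero capacity, the semiclassical zeta function also has infinitely many poles
in the expansion variable. Removing finitely many poles therefore cannot make
the coefficients of its cycle expansion decay faster than exponentially.
\end{abstract}

\section{Introduction}

A cycle expansion \cite{AAC} approximates the spectrum of a chaotic system by
the zeros of a truncated power series built from periodic orbits. Its
convergence is limited by the poles of the zeta function being expanded.
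Eckhardt and Russberg \cite{ER} found numerically that the semiclassical zeta
function of the three disk billiard has poles. They traced the leading one to
a double pole of the first dynamical zeta function, and improved the computed
spectra by dividing it out. Here we prove that there are infinitely many poles
and estimate their number.

The objects are defined as follows. Three disks of radius 1 are centred at the
corners of an equilateral triangle of side $\rho$. We assume the no-eclipse
condition $\rho>4/\sqrt3$. After symmetry reduction, periodic points of period
$n$ correspond to words $\omega\in\{0,1\}^n$. Let $m_\omega$ be the number of
ones, $L_\omega$ the length and $\Lambda_\omega$ the expanding eigenvalue. All
our functions have the form
\begin{equation}\label{Z}
\cZ(z,k)=\exp\Big\{-\sum_{n\ge1}\frac{z^n}{n}\sum_{\omega\in\{0,1\}^n}
\vartheta^{m_\omega}e^{ikL_\omega}|\Lambda_\omega|^{-s}\,
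g(\Lambda_\omega^{-1})\Big\},
\end{equation}
with the following data:
\[
\begin{array}{l|ccc}
 & s&\vartheta&g(t)\\ \hline
\text{classical zeta function }\Zcl&1&\theta&(1-t)^{-2}\\
\text{semiclassical zeta function }\Zsc&1/2&\theta&(1-t)^{-1}\\
\text{dynamical zeta functions }\zeta_j^{-1}&D+j&(-1)^j\theta&1\\
\text{auxiliary determinants }F_j&D+j&(-1)^j\theta&(1-t)^{-2}(1-t^2)^{-1}
\end{array}
\]
Here $j\ge0$, and $D=1$ for classical and $D=1/2$ for semiclassical weights.
The sign $\theta$ is $1$ in the $A_1$ representation and $-1$ in the $A_2$
representation. Maslov and symmetry factors $(-1)^n$ are absorbed into $z$, so
spectra are read off at $z=\pm1$. Comparing the functions $g$ gives
\begin{equation}\label{fact}
\Zsc=\frac{F_0F_3}{F_1F_2},\qquad
\zeta_j^{-1}=\frac{F_jF_{j+3}^2}{F_{j+1}^2F_{j+4}} .
\end{equation}

The analytic continuation of these functions is well understood. By the work
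of Ruelle, Rugh and Fried \cite{Ruelle,Rugh,Fried}, $\Zcl$ is entire.
Cvitanovi\'c and Vattay \cite{CV} introduced the entire functions $F_j$ and
the first identity in (\ref{fact}). Factorizations of this kind explain the
observed double poles \cite{CRVR}, whose numerical effects are studied in
\cite{Wirzba}. They do not exclude cancellation between numerator and
denominator. Chaubet and Petkov \cite{CP} continued the logarithmic derivative
of the unreduced semiclassical zeta function for general non-eclipsing
strictly convex obstacles, and Petkov \cite{Petkov} bounded the number of its
singularities in strips from below. These results do not separate poles of the
zeta function from zeros. For classical resonances of open hyperbolic flows,
Jin and Tao \cite{JT} give sublinear lower bounds in strips. We know of no
published proof that $\Zsc$ has a pole.

If a set has $n(R)$ points in $|k|\le R$, counted with multiplicity, we call
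$\limsup_{R\to\infty}\log^+ n(R)/\log R$ its \emph{exponent}. A set is
\emph{polar} if it has zero logarithmic capacity. Polar sets have Hausdorff
dimension zero.

\begin{theorem}\label{T1}
For all $\rho>4/\sqrt3$ outside a polar set, and for $z=\pm1$ and
$\theta=\pm1$, the following holds in the $k$ plane.
\begin{itemize}
\item[(a)] The poles of $\Zsc$ have exponent at least $3$ and at most $4$, and
so do its zeros. The same is true of every $\zeta_j^{-1}$, classical or
semiclassical.
\item[(b)] The zeros of $\Zcl$ have exponent exactly $3$.
\end{itemize}
\end{theorem}

Vodev \cite{Vodev} proved that a planar obstacle has $O(R^2)$ scattering
resonances with $|k|\le R$ in any fixed range of $\arg k$. This gives the
following consequence.

\begin{corollary}
For these $\rho$ there are radii $R\to\infty$ for which at most a fraction
$R^{-1+o(1)}$ of the zeros of $\Zsc$ in $|k|\le R$ can be matched one to one
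with quantum resonances in $|k|\le2R$, $|\arg k|\le\pi$.
\end{corollary}

In the $z$ plane no separation has to be excluded.

\begin{theorem}\label{T2}
Let $\rho>4/\sqrt3$ and $\theta=\pm1$.
\begin{itemize}
\item[(a)] For all $k\in\C$ outside a polar set, $\Zsc$ and every
$\zeta_j^{-1}$ have infinitely many poles in $z$.
\item[(b)] Fix $j$, and let $k=iK$ with $K$ large. Then $\zeta_j^{-1}$ has a
unique pole of smallest modulus. It is exactly double, and it lies at the
leading zero of $\zeta_{j+1}^{-1}$, which is simple. For $j=0$, $D=1/2$ this
point is a simple pole of $\Zsc$.
\end{itemize}
\end{theorem}

The poles come from orbits that bounce $N$ times between two disks. Put
$\lambda=1/\Lambda_0$. The weight of such an orbit contains terms
$(N\lambda^N)^l$, and summing these over $N$ gives a pole of order $l+1$.
Expansions of this type were developed by De Simoi, Kaloshin and Leguil
\cite{DKL} for an inverse problem. The task is to show that the other orbits
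do not cancel these poles. We do this by giving $\rho$ a small imaginary part,
which at large wave number damps every orbit exponentially against the two
disk orbit. We then return to real $\rho$ by potential theory. That last step
follows Lelong \cite{LG}; related arguments were applied to resonances in
\cite{Chr,BN,Jez}.

Section 2 sets up the orbit equations and proves the upper bounds. Section 3
treats long bounces between two disks. In Section 4 these are resummed and the
poles are identified. The theorems are proved in Section 5, and Section 6
discusses what remains open.

\section{Orbits and growth estimates}

Throughout, $c$ and $C$ are positive constants whose values may change.

\subsection{The orbit equations}

Let the $i$th bounce occur on the disk with centre $O_i$. Put $\omega_i=0$ if
$O_{i+1}=O_{i-1}$ and $\omega_i=1$ otherwise, and write
$\sigma_i=(-1)^{\omega_i}$ and $\epsilon=1/\rho$. Up to symmetry, each binary
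sequence belongs to exactly one trapped trajectory \cite{Morita}.

Let $\hat\phi_i$ and $\hat\alpha_i$ be the oriented angles to the outgoing ray
from the outer normal and from $O_{i+1}-O_i$. Resolving $O_{i+1}-O_i$ across
the ray gives $\rho\sin\hat\alpha_i=\sin\hat\phi_i-\sin\hat\phi_{i+1}$, so
$|\hat\alpha_i|<\pi/3$. Resolving it along the ray gives the flight length
$\ell_i$. The law of reflection reads
$2\hat\phi_i=e_i\omega_i\pi/3+\hat\alpha_i-\hat\alpha_{i-1}$. Here $e_i=\pm1$
is the sense in which the step from $O_{i-1}$ to $O_i$ goes round the
triangle, and $e_{i+1}=-\sigma_ie_i$. With $\phi_i=e_i\hat\phi_i$,
$\alpha_i=e_i\hat\alpha_i$ and $x_i=\sin\phi_i$ we obtain
\begin{equation}\label{orbit}
\begin{gathered}
2\phi_i=\tfrac\pi3\omega_i+\sigma_{i-1}\alpha_{i-1}+\alpha_i,\qquad
\sin\alpha_i=\epsilon(x_i+\sigma_ix_{i+1}),\\
\ell_i=\rho\cos\alpha_i-\cos\phi_i-\cos\phi_{i+1}.
\end{gathered}
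\end{equation}

We need two inequalities. Let $x=\sin\phi$, $x'=\sin\phi'$ and
$\sin\alpha=\epsilon(x+x')$, with all angles in $[-\pi/2,\pi/2]$. Put
$\kappa_0=4\epsilon/\sqrt3<1$. Then
\begin{equation}\label{ineq}
2\epsilon\cos\phi\le\kappa_0\cos\alpha,\qquad
\cos\phi+\cos\phi'\le2\cos\alpha .
\end{equation}
The first follows from $4(1-x^2)+(1+|x|)^2\le16/3$, which gives
$4\epsilon^2\cos^2\phi\le\kappa_0^2-\sin^2\alpha$. The second follows from
$(\cos\phi+\cos\phi')^2\le4-(x+x')^2$, and it is strict unless $x=x'=0$.

For a single symbol $\omega$ and $u,v\in[-1,1]$, let $X_\omega(u,v)$ be the
solution $x$ of
\[
2\arcsin x=\tfrac\pi3\omega+\alpha^-+\alpha^+,\qquad
\sin\alpha^-=\epsilon(u+x),\quad \sin\alpha^+=\epsilon(x+\sigma v).
\]
By (\ref{ineq}) the left side minus the right side increases with $x$. It
changes sign in $(-1,1)$, so the solution exists and is unique. Its
derivatives $p^-=\partial_uX$ and $p^+=\sigma\partial_vX$ are
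\begin{equation}\label{p}
p^\pm=\frac{b^\pm}{2/\cos\phi-b^--b^+}\le\frac{\kappa_0}2,\qquad
b^\pm=\frac{\epsilon}{\cos\alpha^\pm}.
\end{equation}
Put $r_i=\delta x_i/(\sigma_i\delta x_{i+1})$ for a tangent vector. Then
(\ref{orbit}) and its linearization become
\begin{equation}\label{fix}
x_i=X_{\omega_i}(\sigma_{i-1}x_{i-1},x_{i+1}),\qquad
r_i=Y:=\frac{p_i^+}{1-p_i^-r_{i-1}} .
\end{equation}

We now let $\epsilon$ be complex. Fix $\epsilon_0\in[0,\sqrt3/4)$ and numbers
$\kappa_0<\kappa<\kappa_1<1$. Choose $x_*<1$ with $|X_\omega|<x_*$ on
$[-1,1]^2$. Let $\Omega$ be the set of points within a small distance of
$[-x_*,x_*]$, so that $\Omega$ lies in the unit disc. For $\epsilon$ in a small
disc $U$ about $\epsilon_0$, the maps $X_\omega$ are holomorphic near
$\overline\Omega^2$ and satisfy
\[
|p^\pm|\le\kappa/2,\qquad |\alpha^\pm|<\pi/3,\qquad \re(p^+/\epsilon)>0 .
\]
At $\epsilon_0$ they shrink the distance to the interval by the factor
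$\kappa$. So for small $U$ they map $\overline\Omega^2$ into a compact subset
of $\Omega$. For $|r|\le1$ we have $|Y|\le\kappa$ and
$|\partial_rY|\le\kappa^2$.

By contraction in the supremum norm, (\ref{fix}) has exactly one solution with
$x_i\in\Omega$ and $|r_i|\le1$, and this solution is holomorphic in
$\epsilon$. For real $\epsilon$ it is the trajectory together with its
unstable direction. For a periodic word,
\[
\Lambda_\omega^{-1}=\prod_i\sigma_ir_i,\qquad
|\Lambda_\omega|^{-s}=\prod_ir_i^s .
\]
The right sides define (\ref{Z}) for complex $\rho$. The orbit $0$ has
$x_i=0$, length $L_0=\rho-2$ and $r_i=\lambda$, where
\begin{equation}\label{lambda}
\epsilon(1+\lambda)(1+\lambda^{-1})=2 .
\end{equation}
Since $|\alpha^\pm|<\pi/3$, we also see from (\ref{orbit}) that
\begin{equation}\label{nonzero}
\omega_i=1\quad\Longrightarrow\quad
(x_{i-1},x_i)\neq(0,0)\ \text{ and }\ (x_i,x_{i+1})\ne(0,0).
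\end{equation}

\subsection{Excess lengths}

A \emph{block} $h$ is a finite word that begins and ends with 1. It stands for
the homoclinic sequence $\ldots00h00\ldots$, and $m_h$ is its number of ones.
For a periodic word or a block, put
\[
\cL=\sum_i(\ell_i-L_0),\qquad \cA=\sum_i\log(r_i/\lambda),
\]
summing over one period or over all $i$ respectively. By the contraction,
changing symbols at distance more than $j$ from the site $i$ changes the $i$th
terms by $O(\kappa_1^j)$. Hence, uniformly on $U$,
\begin{equation}\label{local}
|\cL|,|\cA|\le Cm,\qquad
|\cL_h-\cL_{h'}-\cL_{h''}|\le C\kappa_1^{N/2}\quad\text{if }h=h'0^Nh''.
\end{equation}
In the same way, when runs of zeros in a periodic word become infinitely long,
$\cL$ and $\cA$ tend to the sums of their values on the blocks between these
runs. Each $\cL_h$ is holomorphic in $\epsilon$ on a fixed connected
neighbourhood of $[0,\sqrt3/4)$. At $\epsilon=0$ we have
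$\phi_i=\omega_i\pi/6$, and so
\begin{equation}\label{infty}
\cL_h|_{\epsilon=0}=(2-\sqrt3)\,m_h .
\end{equation}

For real $\rho$ there is a variational formula. Let
$G(x)=\int_0^x\arcsin t\,dt$ and
$H(x,x')=G(x)+G(x')-\rho\,G(\epsilon(x+x'))$. Then
\begin{equation}\label{var}
\cL=\max_x\sum_i\Big[\tfrac\pi3\omega_ix_i-H(x_i,\sigma_ix_{i+1})\Big],
\end{equation}
over periodic, respectively summable, sequences in $[-1,1]$. Indeed, the
Hessian of $H$ is diagonally dominant by (\ref{ineq}), so the sum is concave.
Its critical point equations are (\ref{orbit}). Substituting them and using
$G(\sin\phi)=\phi\sin\phi+\cos\phi-1$ gives the value $\cL$.

\begin{lemma}\label{cost}
For real $\rho$ and all periodic words, locally uniformly in $\rho$,
\[
\cL_\omega\ge c\,m_\omega,\qquad
\frac{d}{d\rho}\,\frac{\cL_\omega}{L_0}\le-c\,m_\omega .
\]
\end{lemma}

\begin{proof}
Differentiating (\ref{var}) at the maximizer gives
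$d\cL/d\rho=\sum(\cos\alpha_i-1)$. Hence
\[
L_0^2\,\frac{d}{d\rho}\,\frac{\cL}{L_0}
=-\sum_i(2\cos\alpha_i-\cos\phi_i-\cos\phi_{i+1}).
\]
By (\ref{ineq}) each term of the sum is nonnegative and vanishes only if
$x_i=x_{i+1}=0$. The same is true of $\ell_i-L_0$, because $L_0$ is the
distance between two disks. By (\ref{nonzero}) and compactness, both terms are
at least $c$ when $\omega_i=1$.
\end{proof}

\subsection{Fredholm determinants}

The next lemma is the construction of \cite{Rugh,CV}. We give the proof
because we need the dependence on $\rho$. From here on $0\notin U$.

\begin{lemma}\label{growth}
The functions $F_j$ and $\Zcl$ are holomorphic in
$(z,k,\epsilon)\in\C^2\times U$. Locally uniformly in $z$ and $\epsilon$,
\[
\log|F_j|\le C(1+|k|)^4,\qquad \log|\Zcl|\le C(1+|k|)^3 .
\]
They equal $1$ at $z=0$ and tend to $1$ as $k\to i\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Omega$ be a convex analytic curve surrounding the values of
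$\pm X_\omega$. On the torus $\Gamma\times\Gamma\times\{|r|=1\}$, with measure
$du\,dv\,dr/(2\pi i)^3$, consider the kernel
\[
\mathcal K(u,v,r;u',v',r')=\sum_{\omega=0,1}
\frac{\vartheta^\omega e^{ik\ell}\,Y^s\,(1-p^-r)}
{(v-X)(u'-\sigma X)(r'-Y)} .
\]
Here $X$, $p^\pm$ and $\ell$ are evaluated at $(u,v')$, and $Y$ at $(u,v',r)$.
The kernel is analytic, and bounded by $e^{C(1+|k|)}$, on a fixed complex
neighbourhood of the torus. Truncating its Fourier series shows that its
$n$th singular value is at most $\exp\{C(1+|k|)-cn^{1/3}\}$. So
$\det(1-z\mathcal K)$ is holomorphic and obeys the first bound. By
(\ref{ineq}) we have $\re\ell>0$ if $\Omega$ and $U$ are small. This gives the
limit as $k\to i\infty$.

The trace of $\mathcal K^n$ is a sum over words of Cauchy integrals. Each
belongs to a holomorphic map of a product of convex domains into a compact
subset of itself. Such an integral equals the numerator divided by the
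Jacobian determinant of the denominators, taken at the unique fixed point
\cite{Ruelle,Rugh}. The fixed point is the solution of (\ref{fix}), with
$v_i=x_i$ and $u_{i+1}=\sigma_ix_i$.

Put $d_i=1-p_i^-r_{i-1}$ and $(\Sigma\xi)_i=\sigma_i\xi_{i+1}$. By (\ref{p}),
$\prod p_i^-=\prod p_i^+$. After elimination of the $u_i$, the variables $u,v$
contribute the determinant of
\[
1-p^-\Sigma^{-1}-p^+\Sigma=(d-p^-\Sigma^{-1})(1-r\Sigma),
\]
which is $(1-\Lambda^{-1})^2\prod d_i$. The variables $r$ contribute
$1-\prod(p_i^-p_i^+/d_i^2)=1-\Lambda^{-2}$. Therefore
$\det(1-z\mathcal K)=F_j$.

For $s=1$ the numerator is $\vartheta^\omega e^{ik\ell}p^+$, which does not
involve $r$. Omitting this variable gives a kernel on a two-dimensional torus
with determinant $\Zcl$. Its singular values have $n^{1/2}$ in place of
$n^{1/3}$, which gives the second bound.
\end{proof}

Jensen's formula and (\ref{fact}) now give all the upper bounds in
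Theorem~\ref{T1}, for every $\rho$.

\section{Long bounces between two disks}

In this section and the next, $\epsilon\in U$ is fixed, and constants may
depend on it.

\subsection{The normal form}

Along a run of zeros, (\ref{orbit}) defines a map
$\cT:(x_i,x_{i+1})\mapsto(x_{i+1},x_{i+2})$ near the origin. Its Jacobian is
$b^-/b^+$, so it preserves the area form
$dx_i\wedge dx_{i+1}/\cos\alpha_i$. For a power series $f(\xi,\eta)$, let
$[f]_j$ be the sum of its monomials $\xi^a\eta^b$ with $a-b=j$.

\begin{lemma}\label{nf}
There are holomorphic coordinates with $x_i=\xi+\eta+\ldots$ and
$x_{i+1}=\lambda\xi+\eta/\lambda+\ldots$ in which $\cT$ becomes
\[
\cN(\xi,\eta)=(\xi\Delta,\eta/\Delta),\qquad
\Delta=\lambda e^{Ia(I)},\qquad I=\xi\eta .
\]
Moreover $a(0)\neq0$ and $[\ell_i-L_0]_0=O(I^2)$.
\end{lemma}

\begin{proof}
Existence is Moser's theorem \cite{Moser}. Since $\lambda$ may be complex, we
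recall the argument. In linear eigencoordinates write
$\cT=(\lambda\xi+f_1,\eta/\lambda+f_2)$. We seek $\Delta(I)$ and a map $\Phi$
tangent to the identity, with $[\Phi_1]_1=\xi$ and $[\Phi_2]_{-1}=\eta$, such
that $\xi(\Delta-\lambda)=[f_1\circ\Phi]_1$ and
\[
[\Phi_1]_j=\frac{[f_1\circ\Phi]_j}{\Delta^j-\lambda}\quad(j\ne1),\qquad
[\Phi_2]_j=\frac{[f_2\circ\Phi]_j}{\Delta^j-\lambda^{-1}}\quad(j\ne-1).
\]
Work in the Banach algebra of series converging absolutely on the unit bidisc.
For $\Delta$ near $\lambda$ the inverses of the denominators are holomorphic
in $\Delta$ and bounded uniformly in $j$. After rescaling, $f_1$ and $f_2$ are
as small as we like, so contraction gives a solution.

These equations say that $\cT\circ\Phi=\Phi\circ\cN+(0,\eta\,e(I))$ for some
$e$ with $e(0)=0$. Suppose $e$ has lowest term $e_nI^n$. Let $J$ be the
density of the area form pulled back by $\Phi$, with $J(0)=1$. Area
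preservation gives
\[
J-J\circ\cN=\lambda(n+1)e_nI^n+\text{terms of higher degree}.
\]
But $[J-J\circ\cN]_0=0$. Hence $e=0$.

Since $\cT$ is odd, so is $\Phi$. Compare the coefficients of $\xi^2\eta$ in
\[
2\arcsin x_i=\arcsin\epsilon(x_{i-1}+x_i)+\arcsin\epsilon(x_i+x_{i+1}).
\]
By (\ref{lambda}) the cubic terms of $\Phi$ drop out, and we are left with
$1=\epsilon(\lambda-\lambda^{-1})a(0)+2\epsilon$. As $\epsilon\ne1/2$, this
gives $a(0)\ne0$.

Finally, the quadratic part of $\ell_i-L_0$ is
$\frac12(x_i^2+x_{i+1}^2)-\frac\epsilon2(x_i+x_{i+1})^2$. Its coefficient of
$\xi\eta$ vanishes by (\ref{lambda}).
\end{proof}

\subsection{Dependence on the gaps}

A word beginning with 1 has the form
$\omega=10^{N_1-1}\cdots10^{N_m-1}$. We call $N_1,\ldots,N_m$ its \emph{gaps}.
Put
\[
w=ze^{ikL_0}\lambda^s,\qquad
\cB_\omega=s\cA_\omega+\log g(\Lambda_\omega^{-1}).
\]
Write $g(t)=\sum g_lt^l$. The words without ones contribute to (\ref{Z}) the
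factor
\[
\cZ^0=\prod_{l\ge0}(1-w\lambda^l)^{g_l}.
\]
Of the $n$ rotations of a word, $m$ begin with 1. Therefore, for small $|w|$,
\begin{equation}\label{induced}
\log\frac{\cZ}{\cZ^0}=-\sum_{m\ge1}\frac{\vartheta^m}{m}
\sum_{N_1,\ldots,N_m\ge1}w^{N_1+\cdots+N_m}\,e^{ik\cL_\omega+\cB_\omega}.
\end{equation}

\begin{lemma}\label{gaps}
There are constants $N_0$, $\delta_0$, $C$ with the following property. Choose
$m$, a set $S\subset\{1,\ldots,m\}$, and the gaps $N_a$ for $a\notin S$. Then
there are holomorphic functions $\cL,\cB$ of $(q_a,y_a)_{a\in S}$ on the
polydisc of radius $\delta_0$, bounded by $Cm$, which take the values
$\cL_\omega,\cB_\omega$ at
\[
q_a=\lambda^{N_a},\qquad y_a=N_a\lambda^{N_a}
\]
whenever $N_a\ge N_0$ for all $a\in S$. If $S$ has one element, and $h$ is the
block formed by the other gaps, then
\begin{equation}\label{top}
\cL(0,y)=\cL_h,\qquad
e^{\cB(0,y)}=e^{s\cA_h}\sum_{l\ge0}\psi_l\,(c_hy)^l .
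\end{equation}
Here $c_h\ne0$, and the numbers $\psi_l\ge s^l/l!$ do not depend on $h$.
\end{lemma}

\begin{proof}
\emph{Step 1: one passage near the orbit $0$.} Consider small values
$x_0,\ldots,x_{M+1}$ inside a run of zeros. They correspond to $M$ steps of
$\cN$, from $(\xi,\eta Q)$ to $(\xi Q,\eta)$, where $Q=\Delta(I)^M$. Put
$q=\lambda^M$, $y=M\lambda^M$ and $Q=qE$. Then
\begin{equation}\label{E}
I=\xi\eta qE,\qquad E=\exp\{y\xi\eta E\,a(I)\}.
\end{equation}
Treat $q$ and $y$ as independent small variables. By the implicit function
theorem, $E$ is holomorphic in $(\xi,\eta,q,y)$ near $0$. At $q=0$ we have
$x_0=\xi+\ldots$ and $x_{M+1}=\eta/\lambda+\ldots$. So $\xi$ and $\eta$, and
hence $x_1$ and $x_M$, are holomorphic in $(x_0,x_{M+1},q,y)$ near $0$. At
$q=0$ they do not depend on $y$.

The same holds for the excess length of the passage. With $f=\ell_i-L_0$,
geometric summation gives
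\[
\sum_{i=0}^{M-1}(\ell_i-L_0)=M[f]_0(I)+
\sum_{j\ne0}\frac{[f]_j(\xi,\eta Q)-[f]_j(\xi Q,\eta)}{1-\Delta^j}.
\]
By Lemma~\ref{nf}, the first term is $qy$ times a holomorphic function.

For the tangent vector put
$T=MI\Delta'/\Delta=y\xi\eta E\Delta'/\Delta$. Differentiation gives
\[
Q\,D\cN^M=\begin{pmatrix}Q^2(1+T)&QT\xi/\eta\\-QT\eta/\xi&1-T\end{pmatrix}.
\]
This matrix is holomorphic, and it equals ${\rm diag}(0,1-T)$ at $q=0$. For
$|r_0|\le1$, the vector $(\delta x_0,\delta x_1)=(r_0,1)$ has nonzero $\eta$
component, because at the origin the $\xi$ axis corresponds to $r_0=1/\lambda$.
It follows that
\[
r_M=\frac{\delta x_M}{\delta x_{M+1}}\qquad\text{and}\qquad
\prod_{i=1}^M\frac{r_i}\lambda=\frac{\delta x_1}{q\,\delta x_{M+1}}
\]
are holomorphic in $(x_0,x_{M+1},r_0,q,y)$, and that the product does not
vanish. Its logarithm, normalized to vanish at $x_0=x_{M+1}=0$, $r_0=\lambda$,
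equals $\sum\log(r_i/\lambda)$ by continuity. At $q=0$, the ratio $r_M$ does
not depend on $y$, and the product depends on $y$ only through the factor
$E/(1-T)$.

The pair $(x_1,x_M)$ vanishes with $(x_0,x_{M+1})$, and its derivative at the
origin is $\lambda$ times the identity. Also $r_M=\lambda$ there, for every
$r_0$. Fix $\kappa'\in(\kappa,\kappa_1)$. In a small neighbourhood of the
origin we then have
\begin{equation}\label{gadget}
\max(|x_1|,|x_M|)\le\kappa'\max(|x_0|,|x_{M+1}|),\qquad |r_M|\le\kappa' .
\end{equation}

\emph{Step 2: the whole orbit.} Fix a large integer $j_0$, and then a much
larger $N_0$. Consider each gap that is in $S$ or has $N_a\ge N_0$. Let the
sites at distance $j_0$ from its two ends play the roles of $0$ and $M+1$. In
(\ref{fix}), replace the equations between these sites by the three formulas
of Step 1 for $x_1$, $x_M$ and $r_M$. As $N_a-M$ is constant, $(q,y)$ is a
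fixed linear function of $(q_a,y_a)$. At $q_a=0$ we have $q=0$, and $y$ is a
nonzero multiple of $y_a$.

Let each remaining $r_i$ range over the unit disc. Let each remaining $x_i$
range over $\Omega\cap\{|x|<\kappa_1^j\}$, where $j$ is the distance from the
site to the nearest 1. We have $|X_0(u,v)|\le\kappa\max(|u|,|v|)$. Together
with (\ref{gadget}), this shows that the modified equations map the product
domain into a compact subset of itself, for all parameters in a polydisc whose
radius $\delta_0$ does not depend on the word. So they have a unique solution,
holomorphic in the parameters \cite{EH}. At the parameter values of actual
gaps, filling in the passages gives a solution of (\ref{fix}). By uniqueness
it is the periodic orbit.

Now $\cL$ and $\cA$ are sums of $O(m)$ uniformly bounded holomorphic terms.
The function $\Lambda^{-1}$ is, up to sign, a product of remaining $r_i$ and
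of one factor $O(q)$ per passage. So it has modulus at most $\kappa'$ and
vanishes when any $q_a$ does. Freezing the parameters with $a\notin S$ proves
the first claim.

Let $S$ have one element and put $q=0$. Then the solution does not depend on
$y$, and (\ref{E}) becomes $E=e^T$, $T=c_hy\,e^T$, with $c_h$ a nonzero
multiple of $a(0)\xi\eta$. Thus (\ref{top}) holds with
\[
\sum_l\psi_lt^l=\Big(\frac{e^{T(t)}}{1-T(t)}\Big)^s,\qquad
T(t)=\sum_{n\ge1}\frac{n^{n-1}}{n!}t^n .
\]
All coefficients are positive and dominate those of $e^{st}$.

It remains to check that $\xi\eta\ne0$. If $\xi=0$, then $x_0=x_1=0$. By
(\ref{orbit}) this propagates backwards to the preceding symbol 1, in
contradiction with (\ref{nonzero}). The same argument forwards gives
$\eta\ne0$.
\end{proof}

\section{Resummation and identification of poles}

Let $\beta$ be a complex number of modulus one. We shall take $k$ close to
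$\beta K$ with $K$ large. A word is then damped by about $e^{-K\cE}$, where
$\cE=\im(\beta\cL)$. We call $\cE$ the \emph{cost}, and assume:
\begin{itemize}
\item[(A)] $\cE_\omega\ge c\,m_\omega$ for all periodic words.
\end{itemize}
By passing to the limit, (A) also holds for blocks. Let $\cE_*>0$ be the
infimum of their costs. A block of cost below $\frac32\cE_*$ has boundedly
many ones by (A), and bounded gaps by (\ref{local}). So there are only
finitely many such blocks. In particular $\cE_*$ is attained by finitely many
\emph{minimal} blocks, and all other costs are bounded away from it. Our second
assumption is:
\begin{itemize}
\item[(B)] All minimal blocks have the same $\cL_h$ and the same $m_h$, and
they satisfy $\re e^{s\cA_h}>0$.
\end{itemize}
Both assumptions are verified in Section 5.

Put $\tau=\min(1,\frac13\log|1/\lambda|)$ and
\[
D_l=\{\lambda^{-l}e^{\tau t}:|t|<1\},\qquad
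W_l=\{|w|<|\lambda|^{-l-1/2}\}\setminus\bigcup_{n\ge0}D_n .
\]
The sets $D_l$ have disjoint closures. The set $W_l$ has connected interior
and contains both $0$ and $\partial D_l$.

\begin{proposition}
Assume {\rm(A)}. Let $K$ be large, and let
\begin{equation}\label{range}
0\le l\le K/\log^2K,\qquad |k-\beta K|\le K/\log K .
\end{equation}
\begin{itemize}
\item[(i)] For fixed $k$, the function $\cZ/\cZ^0$ has no zeros or poles with
$w\in W_l$.
\item[(ii)] Let $w$ run over $D_l$ with either $k$ or $z$ fixed, and with $k$
staying in the range {\rm(\ref{range})}. Then $\cZ/\cZ^0$ has as many zeros as
poles there.
\item[(iii)] Assume also {\rm(B)}. There is an infinite set of integers $l$
with bounded gaps, independent of $K$, for which this number is at least
$\frac34(l+1)$. If the minimal block is unique, the set contains all $l\ge0$.
\end{itemize}
\end{proposition}

The proof uses the fact that a small perturbation can split a pole of high
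order but cannot remove much of its order.

\begin{lemma}\label{blaschke}
Let $A\ge3$ and $n\ge1$. Let $P$ be holomorphic and $\Psi$ meromorphic on the
closed unit disc. Suppose that $|P|\le A$, that $|P(0)|\ge1/A$, and that
$|\Psi-t^{-n}P|\le A^{-11}$ for $|t|=1$. Then $\Psi$ has at least $3n/4$ poles
in the disc.
\end{lemma}

\begin{proof}
Let $B$ be the Blaschke product whose zeros are the $M$ poles of $\Psi$. By
the maximum principle, $|B\Psi|\le2A$ and $|BP-t^nB\Psi|\le A^{-11}$ in the
disc. On the circle $|t|=r$ with $r^n=A^{-12}$ this gives $|BP|\le3A^{-11}$.
By Jensen's formula, the mean of $\log|BP|$ on that circle is at least
$M\log r-\log A$. Hence $r^M\le A^{-9}$, which means $M\ge3n/4$.
\end{proof}

\begin{proof}[Proof of the Proposition]
\emph{Step 1: grouping the words.} Call a gap \emph{long} if it is at least
$N_1$, a constant chosen below. A \emph{pattern} specifies $m$, the set $S$ of
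long gaps, and the values of the other gaps. There are $N_1^m$ patterns with
$m$ ones. The cost of a pattern is $\im(\beta\cL(0))$, with $\cL$ from
Lemma~\ref{gaps}. If $S\ne\emptyset$, it is the sum of the costs of the $|S|$
blocks between the long gaps.

Split (\ref{induced}) as $f_0+f_1+f_2$. The part $f_0$ collects the patterns
with no long gap. The part $f_1$ collects those with one long gap and a
minimal block, and $f_2$ collects the rest. A pattern in $f_2$ costs at least
$\cE_*+c$ and also at least $cm$. So there is $\gamma\in(0,\cE_*]$,
independent of $N_1$, such that the costs are
\begin{equation}\label{costs}
\ge\gamma m\ \text{ in }f_0,\qquad =\cE_*\ \text{ in }f_1,\qquad
\ge\cE_*+\gamma m\ \text{ in }f_2 .
\end{equation}

Let $m_*$ be the largest number of ones in a minimal block, and put
$\gamma_1=\gamma/(100m_*)$. By Lemma~\ref{gaps} and the Schwarz lemma, there
is $\delta<\min(1,\delta_0)$ such that $|\cL-\cL(0)|\le\gamma_1m$ on the
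polydisc of radius $\delta$, for all choices of $m$, $S$ and the other gaps.
Now choose $N_1\ge N_0$ so that $N|\lambda|^{N/2}\le\delta/4$ for all
$N\ge N_1$.

\emph{Step 2: summing over the long gaps.} Expand $e^{ik\cL+\cB}$ in powers of
the $q_a$ and $y_a$. Summation over a long gap replaces $q^iy^j$ by
\[
\Theta_{ij}(w)=\sum_{N\ge N_1}N^j(w\lambda^{i+j})^N
=\frac{d^j}{du^j}\,\frac{e^{N_1u}}{1-e^u}\,\Big|_{e^u=w\lambda^{i+j}} .
\]
This is a rational function whose only finite pole is at $w=\lambda^{-i-j}$.
The pole has order $j+1$.

Let $w\in W_l$ and $n=i+j$. If $n\ge2l+2$, then
$|w\lambda^n|\le|\lambda|^{(n+1)/2}$, and the series gives
$|\Theta_{ij}|\le C(\delta/4)^n$. If $n\le2l+1$, we use that $u$ has distance
at least $\tau$ from $2\pi i\mathbb Z$. Cauchy's estimate then gives
$|\Theta_{ij}|\le j!\,C^{l+1}$. Together, by (\ref{range}),
\[
\sum_{i,j}\delta^{-i-j}|\Theta_{ij}(w)|\le(l+2)^{C(l+1)}=e^{o(K)} .
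\]
A short gap gives a factor $|w|^{N_a}\le C^{l+1}=e^{o(K)}$.

For a pattern of cost $\cE$ we have
$|e^{ik\cL+\cB}|\le\exp\{-K\cE+\gamma_1Km+o(K)m\}$ on the polydisc of radius
$\delta$. Apply Cauchy's estimates to the Taylor coefficients. For large $K$,
the contribution of the pattern is then bounded on $W_l$ by
\[
N_1^{-m}\exp\{-K\cE+2\gamma_1Km\}.
\]
Put $A=e^{3\gamma K/100}$. Summing over patterns with (\ref{costs}) gives
\begin{equation}\label{sizes}
|f_0|\le e^{-\gamma K/2},\qquad |f_1|\le Ae^{-K\cE_*},\qquad
|f_2|\le e^{-\gamma K/2}e^{-K\cE_*},
\end{equation}
with uniform convergence on $W_l$.

By Lemma~\ref{growth} and (\ref{fact}), $\cZ$ is meromorphic. So the identity
$\cZ=\cZ^0e^{f_0+f_1+f_2}$ extends from small $w$ to $W_l$, for each $k$ in
the range (\ref{range}). This proves (i). The argument principle on
$\partial D_l$ proves (ii).

\emph{Step 3: the strongest singularity.} Write $w=\lambda^{-l}e^{\tau t}$.
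Then $k$ is constant or affine in $t$; let $k_0$ be its value at $t=0$. The
part $f_0$ is a uniformly convergent sum of holomorphic functions of $t$, so
it is holomorphic in the disc. In $f_1$ only the terms with $i+j=l$ are
singular, and only $\Theta_{0l}$ has a pole of order $l+1$. Hence
$P(t)=e^{K\cE_*}t^{l+1}f_1$ is holomorphic, and $|P|\le A$.

The long gap can stand in $m_h$ places, which cancels the factor $1/m$ in
(\ref{induced}). By (\ref{top}) and (B),
\[
|P(0)|=\frac{l!\,\psi_l}{\tau^{l+1}}\;\big|e^{K\cE_*+ik_0\cL_h}\big|\;
\Big|\sum_{h\text{ minimal}}e^{s\cA_h}\big(c_h\lambda^{-n_h}\big)^l\Big|,
\]
where $n_h$ is the sum of the gaps inside $h$. The first factor is at least
$s^l$, and the second is $e^{o(K)}$.

In the last sum, collect the terms with equal base $c_h\lambda^{-n_h}$. The
bases are nonzero, and the collected coefficients are nonzero by (B). Suppose
there are $d$ different bases. Inverting their Vandermonde matrix shows that
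among any $d$ consecutive values of $l$, at least one makes the sum of modulus
at least $c^{l+1}$. For these $l$ we have $|P(0)|\ge e^{-o(K)}\ge1/A$.

Finally, put $\Psi=e^{K\cE_*}(e^{-f_0}\cZ/\cZ^0-1)$. It has the same poles as
$\cZ/\cZ^0$. On $|t|=1$ it equals $e^{K\cE_*}(e^{f_1+f_2}-1)$, so
(\ref{sizes}) gives
\[
|\Psi-t^{-l-1}P|\le e^{-\gamma K/2}+4A^2e^{-K\cE_*}\le A^{-11}.
\]
Lemma~\ref{blaschke} with $n=l+1$ proves (iii).
\end{proof}

\section{Poles and spurious zeros at real separations}

\subsection{Dependence on a parameter}

The following lemma is a form of Lelong's theorem on the order of entire
functions that depend on a parameter \cite{LG}.

\begin{lemma}\label{lelong}
Let $U$ be a disc or $\C$. Let $Q(\chi,b)$ be holomorphic on $\C\times U$,
with $Q(\cdot,b)\not\equiv0$ for every $b$. Let $n(b)\le\infty$ be the number
of zeros of $Q(\cdot,b)$, and $\nu(b)$ their exponent.
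\begin{itemize}
\item[(i)] Outside a polar set, $\nu(b)\ge\limsup_{b'\to b}\nu(b')$.
\item[(ii)] If $U=\C$ and $\sup_b n(b)=\infty$, then $n(b)=\infty$ outside a
polar set.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
V(\chi,b)=\frac1{2\pi}\int_0^{2\pi}\log|Q(\chi e^{i\varphi},b)|\,d\varphi
\]
is plurisubharmonic, and it is a nondecreasing function of $|\chi|$. Restrict
$b$ to a relatively compact disc in $U$. For large integers $M$, the set
$\{V<M\}$ is then a pseudoconvex domain of the form $\{|\chi|<R_M(b)\}$, with
$R_M\ge1$. By Hartogs' theorem, $-\log R_M$ is subharmonic (we allow the
constant $-\infty$). Jensen's formula gives
\[
\limsup_{M\to\infty}\frac{-\log R_M(b)}{\log M}=-\frac1{\nu(b)},\qquad
\lim_{M\to\infty}\frac{-\log R_M(b)}{M}=-\frac1{n(b)} .
\]
We now use the Brelot--Cartan theorem \cite[\S3.4]{Ransford}: if subharmonic
functions are locally uniformly bounded above, then the upper semicontinuous
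regularization of their upper limit is subharmonic, and it equals that upper
limit outside a polar set. Applied to the first formula, this gives (i). In
(ii), the regularization of $-1/n$ is subharmonic on $\C$ and bounded above.
So it is constant, and the constant is $\sup(-1/n)=0$.
\end{proof}

To apply the lemma to a meromorphic function $\cZ$ on $\C\times U$, write
$\cZ=P/Q$ with $P$ and $Q$ holomorphic and coprime at every point. This is
possible because the second Cousin problem is solvable on $\C\times U$
\cite{Hor}. In our cases $P$ and $Q$ divide the numerators and denominators in
(\ref{fact}). By Lemma~\ref{growth}, they do not vanish identically for any
fixed $b$.

For every $b$, the zeros and poles of $\cZ(\cdot,b)$ are among the zeros of
$P(\cdot,b)$ and $Q(\cdot,b)$ respectively, with multiplicity. The common
zeros of $P$ and $Q$ form a discrete set. So for all but countably many $b$
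there is no cancellation, and these inclusions are equalities. Thus
Lemma~\ref{lelong} holds for the poles, and for the zeros, of $\cZ$.

\subsection{The wave number plane}

\begin{proof}[Proof of Theorem~\ref{T1}]
Only the lower bounds remain. Fix one of the functions $\cZ$, and let
$\rho=\rho_1-i\delta$, with $\rho_1$ in a compact real interval and $\delta>0$
small. Take $\beta=|L_0|/L_0$, so that $\cE=|L_0|\im(\cL/L_0)$.

The function $\cL/L_0$ is real on the real axis and is $O(m)$ in a fixed
complex neighbourhood. Lemma~\ref{cost} and Taylor's formula therefore give
\[
c\,\delta m\le\cE\le C\delta m ,
\]
with constants independent of $\delta$. This is (A).

We turn to (B). Comparing a minimal block with the block $1$ gives
$m_h\le C/c$. Since $\cA_h$ is real on the real axis, (\ref{local}) gives
$\im\cA_h=O(\delta)$. So $\re e^{s\cA_h}>0$ for small $\delta$.

Suppose $\cL_h$ and $\cL_{h'}$ are different functions of $\epsilon$. Then
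$(\cL_h-\cL_{h'})/L_0$ is not constant, because it vanishes at $\epsilon=0$.
So it is real only on a set of area zero. Outside the countable union of these
sets, blocks of equal cost have identical functions $\cL_h$. By
(\ref{infty}) they then have equal $m_h$. Thus (B) holds for almost every
$\rho$ with small $\delta$.

Fix such a $\rho$, and fix $z=\pm1$. In the $k$ plane, the condition
$w\in D_l$ describes disjoint discs of radius $\tau/|L_0|$ with centres
\[
k_{n,l}=\frac{2\pi n+i\log z+i(s+l)\log\lambda}{L_0},\qquad n\in\mathbb Z .
\]
Put $K=2\pi n/|L_0|$. On such a disc $k-\beta K=O(l+1)$. So the Proposition
applies for all large $n$ and all $l\le K/\log^2K$.

The factor $\cZ^0$ has $g_l$ zeros in the disc. For $\Zcl$ we have $g_l=l+1$,
so $\Zcl$ has $l+1$ zeros there. For $\Zsc$ and $\zeta_j^{-1}$ we have
$g_l\le1$. For a set of $l$ with bounded gaps, these functions therefore have
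at least $\frac34(l+1)-1$ poles in the disc, and at least as many zeros.
Summing over $l$ and over $n\le cR$, each count in $|k|\le R$ is at least
\[
cR^3/\log^4R
\]
for large $R$. The exponents are thus at least 3 for these complex $\rho$.

Such $\rho$ accumulate at every real $\rho>4/\sqrt3$. By
Lemma~\ref{lelong}(i) with $b=\epsilon$, the exponents are at least 3 for all
real $\epsilon\in U$ outside a polar set. There are countably many functions,
and countably many discs $U$ cover the real range. A countable union of polar
sets is polar.
\end{proof}

\subsection{The $z$ plane}

Now let $\rho$ be real and $\beta=i$, so that the cost is the excess length.
Then (A) is part of Lemma~\ref{cost}, and (B) follows from the next lemma.

\begin{lemma}\label{unique}
For every $\rho>4/\sqrt3$, the only minimal block is $h=1$.
\end{lemma}

\begin{proof}
Let $x^*$ be the orbit of the block $1$, placed at site $0$. Reverse the signs
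of $x_i^*$ for $i>0$. The equations (\ref{fix}) for $x$ then become order
preserving and symmetric under $i\mapsto-i$. They preserve the set
$0\le x_i\le2^{-|i|}$, provided that
\[
\arcsin(3\epsilon x)+\arcsin(\tfrac32\epsilon x)-2\arcsin x\le0
\qquad(0\le x\le\tfrac12).
\]
It is enough to check this for $\epsilon=\sqrt3/4$. Then $(3\epsilon)^3>2$, so
the Taylor coefficients of the left side beyond the linear one are
nonnegative. Hence it is enough to check $x=1/2$. There the sum of the first
two angles has cosine $(\sqrt{8473}-27)/128>1/2$, as required.

Thus $x_0^*=\sin\phi$, where $\phi=\pi/6+\alpha$, $\alpha\ge0$, and
$\sin\alpha\le\frac{\sqrt3}4(\sin\phi+\frac12)$. The last inequality
rearranges to $\tan(\alpha/2)\le\sqrt3/5$.

Let another block $h$ occupy the sites $0,\ldots,d$, with $d\ge1$. In
(\ref{var}), with the original signs, take $x_i=x_i^*$ for $i\le0$, take
$x_{d+i}=x^*_i$ for $i\ge0$, and take $x_i=0$ in between. The terms $H$
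between the sites $0$ and $d$ add up to at most $2G(x_0^*)$. Hence
\[
\cL_h-\cL_1\ge\tfrac\pi3x_0^*-2G(x_0^*)
=2x_0^*\Big[\tan\Big(\frac\pi{12}+\frac\alpha2\Big)-\alpha\Big].
\]
The bracket decreases with $\alpha$. At $\tan(\alpha/2)=\sqrt3/5$ its first
term is $(14-3\sqrt3)/13>0.67$, while $\alpha<0.67$. So the bracket is
positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) Fix $l$, and let $k=iK$ with $K$ large. By the Proposition, $\Zsc$ and
$\zeta_j^{-1}$ have at least $\frac34(l+1)-1$ poles in $z$. So the number of
poles is unbounded as a function of $k\in\C$. Apply Lemma~\ref{lelong}(ii)
with $b=k$.

(b) Let $w$ be the variable belonging to $\zeta_j^{-1}$, and consider the disc
$|w|<\lambda^{-3/2}$. The variable belonging to $F_{j+i}$ is $w\lambda^i$. By
the Proposition with $l=0$, the entire function $F_{j+1}$ has exactly one zero
$z_*$ in this disc, and $F_{j+2},\ldots,F_{j+5}$ have none.

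By (\ref{fact}), $z_*$ is the leading zero of $\zeta_{j+1}^{-1}$, and it is
simple. It is also the only possible pole of $\zeta_j^{-1}$ in the disc, with
order at most 2. The Proposition with $l=1$ shows that the order is at least
$3/2$, so it is exactly 2. For $j=0$ and $D=1/2$, the identity
$\Zsc=\zeta_0^{-1}F_1F_4/(F_2F_3)$ shows that $z_*$ is a simple pole of
$\Zsc$.
\end{proof}

\section{Summary and discussion}

The factorization (\ref{fact}) leaves infinitely many poles uncancelled. Their
source is the nonzero twist $a(0)$ of the two disk orbit. When that orbit
dominates, the twist creates clusters of at least $\frac34(l+1)-1$ poles near
$w=\lambda^{-l}$. For $\zeta_j^{-1}$, the case $l=1$ gives a double pole of
the kind seen numerically in \cite{ER}.

There are three consequences for resummation, each valid outside the polar
sets in the theorems.
\begin{itemize}
\item[(1)] Any nonzero polynomial multiple of $\Zsc(\cdot,k)$ has a finite
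radius of convergence. A Pad\'e denominator of fixed degree can improve the
exponential rate at which the coefficients decay, but cannot make the decay
faster than exponential.
\item[(2)] No nonzero entire function of $k$ of order less than 3 can cancel
all the poles of $\Zsc$.
\item[(3)] Spurious zeros do not come from truncation alone. The fully
continued $\Zsc$ has more zeros than there are quantum resonances. This says
nothing against the accuracy of its leading zeros near the real axis.
\end{itemize}

Several questions remain open. The classical exponent is determined exactly,
but the semiclassical one is only confined to $[3,4]$. For real $\rho$ the
lower bounds hold along a sequence of radii, and the proof does not locate the
poles. We also cannot decide whether a given value, such as $\rho=6$ in
Theorem~\ref{T1} or $k=0$ in Theorem~\ref{T2}(a), belongs to the exceptional
set.

\end{document}
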